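# From string topology back to gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the gravity properad, which is built from the compactly supported cohomology of the moduli spaces $\mathcal M_{g,m+n}$, acts faithfully on string topology once higher order operations are taken into account: each of its components embeds into the Chevalley–Eilenberg cohomology of the string Lie algebra of a closed simply connected manifold. We also compute, up to the orders of its torsion summands, the cohomology of the deformation complex of the Chas–Sullivan morphism $\mathcal Lieb^\diamond_d\to\mathcal{ST}_d$, a problem posed by S. Merkulov. As a $\mathbb K[[\hbar]]$-module it has an explicit free part, and its torsion is counted by the cohomology of the moduli spaces $\mathcal M_g$. In particular, we classify the universal infinitesimal deformations of the string Lie bialgebra in every dimension $\geq 3$. The main new tool is a description of the differential as a Koszul differential in Deligne's category $\mathrm{Rep}(GL_t)$ at $t=1$.

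**Contents**

1. Introduction
2. A reminder on the gravity and string topology properads
3. The derived action of the gravity properad is faithful
4. From the string topology properad to ordinary ribbon graphs
5. Deletion, contraction and Deligne's categories

## 1. Introduction

This paper addresses two questions about universal operations on the reduced equivariant homology $\bar H^{S^1}_\bullet(LM)$ of the free loop space of a closed simply connected manifold $M$. How much of the cohomology of moduli spaces of curves do they see? In how many ways can they be deformed?

M. Chas and D. Sullivan [CS] made $\bar H^{S^1}_\bullet(LM)$ into an involutive Lie bialgebra. This structure has an algebraic model on a complex $\mathfrak g_M$ of cyclic words [CEG, NW]. Operations indexed by the homology of moduli spaces were introduced by V. Godin [Go]; see [Bi] for a recent construction. H. Tamanoi [Ta] showed that the stable classes act by zero, while N. Wahl [Wa] found non-zero higher operations using Sullivan diagrams.

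S. Merkulov [Me1, Me2] organized the groups $H_c^\bullet(\mathcal M_{g,m+n})$ into the gravity properad $\mathcal Grav_d$. For $d=3-\dim M$ its chain version acts on $\mathfrak g_M$ through a quotient $\mathcal{ST}_d$, and the Chas–Sullivan structure comes from a morphism $\mathcal Lieb_d^\diamond\to\mathcal{ST}_d$.

This action persists when $\mathfrak g_M$ is twisted by a Maurer–Cartan element. It is therefore the constant term of a *derived action*
$$\Omega:\ \mathcal Grav_d(m,n)\longrightarrow H^\bullet\big(\mathfrak g_M,\mathrm{Hom}(\mathfrak g_M^{\otimes n},\mathfrak g_M^{\otimes m})\big)$$
with values in Chevalley–Eilenberg cohomology. In §3 we prove that **for all $g,m,n$ with $2g+m+n\geq3$ there is a closed simply connected manifold for which $\Omega$ is injective on the whole of $H_c^\bullet(\mathcal M_{g,m+n})$** (Theorem 3.3.1). Every class, stable or unstable, thus gives a non-zero string operation of some order. We make no claim about the constant terms alone.

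The starting point of this proof is M. Kontsevich's relation between graph homology and Lie algebra homology [Ko, CV]. His cocycles read off the empty cyclic word, which is discarded in string topology and which cannot distinguish the outputs. We remove the first difficulty by using translations, and the second by a twisting which imitates idempotents.

In §§4–5 we turn to the problem, posed in [Me2], of studying the cohomology of
$$\mathsf D=\mathsf{Def}(\mathcal Lieb_d^\diamond\to\mathcal{ST}_d).$$
This is a complex of $\mathbb K[[\hbar]]$-modules, graded by the number $k$ of edges. Theorem 5.4.1 and its corollary give

1. a basis of the cohomology after inverting $\hbar$. It consists of the cobracket, one class for each $k\equiv3 \bmod 4$, and explicit commuting cocycles indexed by a genus and a partition into distinct parts;
2. the number of cyclic torsion summands for each $k$, in terms of the Betti numbers of the spaces $\mathcal M_g$ and the dimensions of spaces of cusp forms;
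3. for $\dim M\geq3$, the entire cohomology in cohomological degrees $\leq 2\dim M-4$. This range contains the groups of symmetries, deformations and obstructions.

We do not determine the orders of the torsion summands. The second item uses A. Kalugin's computation [Ka] of ribbon graph cohomology at $\hbar=0$. The other results do not depend on it.

The second item also says that almost all classes in $\prod_gH_c^\bullet(\mathcal M_g)$ cancel in pairs. For Kontsevich's graph complex such a cancellation was found by A. Khoroshkin, T. Willwacher and M. Živković [KWŽ]. J. Steinebrunner [St1] has announced a spectral sequence of this shape for moduli spaces, coming from the surface cobordism category. Our argument is algebraic, and we neither use his spectral sequence nor identify it with ours.

### 1.1. Notation

The field $\mathbb K$ has characteristic zero. For a graded vector space $W$ we write $Cyc(W)$ for the space of cyclic words, and $\overline{Cyc}(W)$ for its quotient by the empty word. A *corner* of a ribbon graph is a gap between consecutive half-edges at a vertex. The *loop order* of a graph is its first Betti number. Spaces of oriented graphs are paired by $\langle\Gamma,\Gamma\rangle=\#\mathrm{Aut}\,\Gamma$.

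## 2. A reminder on the gravity and string topology properads

### 2.1. Ribbon graphs

We recall what we need from [MW, Me1, Me2]. The complex $\mathsf{tw}\mathcal{RG}ra_d(g;m,n)$ is spanned by oriented connected ribbon graphs of genus $g$ with $m$ labelled boundaries, $n$ labelled white vertices and any number of black vertices. Composition substitutes boundaries into white vertices, and the differential $\delta$ splits off a black vertex.

The graphs whose black vertices are at least trivalent span the sub-properad $\mathcal Ch\mathcal Grav_d$. For $2g+m+n\geq3$ its inclusion is a quasi-isomorphism, and its cohomology is
$$\mathcal Grav_d(g;m,n)\cong H_c^{\bullet-m+d(2g-2+m+n)}(\mathcal M_{g,m+n}).$$
For even $d$ this isomorphism is equivariant after twisting by the sign representation of $\mathbb S_m$.

Let $A=\mathbb K\oplus\bar A$ be a Poincaré duality model of $M$, let $d=3-\dim M$, and let $\gamma\in Cyc(A^*[-1])$ be the cubic word which encodes the product. The dg Lie algebra
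$$\mathfrak g_M=\big(\overline{Cyc}(\bar A^*[-1]),\partial_\gamma\big)$$
has cohomology $\bar H^{S^1}_\bullet(LM)$. A graph $\Gamma\in\mathcal Ch\mathcal Grav_d$ acts on it by an operator $\rho_\gamma(\Gamma)$. One puts the inputs at the white vertices and $\gamma$ at the black ones, pairs two letters along each edge, and reads the unused letters along the boundaries.

This action factors through the quotient $\mathcal{ST}_d$, which is defined by three relations:

- a graph with a black vertex of valency $\geq4$ is zero;
- a graph with a boundary meeting only black vertices is zero;
- the two trivalent expansions of a four-valent black vertex sum to zero (the *flip relation*).

### 2.2. The derived action

For a $\mathfrak g_M$-module $N$ let
$$C^\bullet(\mathfrak g_M,N)=\prod_{j\ge0}\mathrm{Hom}\big(\mathrm{Sym}^j(\mathfrak g_M[d]),N\big)$$
be the Chevalley–Eilenberg complex. We regard a cochain as a formal function of $\xi\in\mathfrak g_M[d]$, and put
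$$\Omega(\Gamma)(\xi)=\rho_{\gamma+\xi}(\Gamma).$$
This is the twisting of $\rho_\gamma$ by the universal Maurer–Cartan element (cf. [DW]). Hence it is a morphism of dg properads
$$\Omega:\mathcal Ch\mathcal Grav_d\longrightarrow C^\bullet(\mathfrak g_M,\mathcal End_{\mathfrak g_M}).$$

### 2.3. The deformation complex

Up to signs and degree shifts these properads do not depend on $d$ [Me1]. For the deformation complex we may therefore use the sign rules of even $d$, where an orientation is an ordering of the edges. Then
$$\mathsf D=\prod_{m,n\geq1}\mathcal{ST}_d(m,n)_{\mathbb S_m\times\mathbb S_n}[[\hbar]].$$
As in [Me1] we use the "plus" convention, which keeps the term $\hbar^0\mathcal{ST}_d(1,1)$. This choice makes no difference once $\hbar$ is inverted.

The Lie bracket is the graded commutator of the product $\Gamma_1\circ\Gamma_2$. This product is the sum, with coefficient $\hbar^{j-1}$, of all substitutions of $j\geq1$ boundaries of $\Gamma_2$ into $j$ white vertices of $\Gamma_1$.

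Let $o$ be the isolated white vertex, $e$ the edge with two white ends, and $l$ the loop at a white vertex. The graphs $e$ and $l$ are the bracket and the cobracket, and the differential is
$$D=\delta+[\mu,\ ],\qquad \mu=\tfrac12(e+l).$$
One has $Do=\frac12(e-l)$. On all other graphs the terms of $[\mu,\ ]$ which create a leaf or an empty loop cancel. What remains is
$$D=-\delta_\bullet-\delta_\circ+\nabla-\nabla',\tag{1}$$
where the new edge is always placed first, and

- $\delta_\bullet$ moves two consecutive half-edges of a white vertex to a new black vertex joined to it;
- $\delta_\circ$ splits a white vertex, at two distinct corners, into two adjacent white vertices;
- $\nabla$ joins two distinct white corners by an edge, with a factor $\hbar$ if they lie on different boundaries;
- $\nabla'$ is $\hbar$ times the sum of all ways to open two distinct white vertices at one corner each and insert them into the two corners of $l$.

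Let $\Gamma$ have $k$ edges and genus $g$. We call $w=g-a$ the *weight* of $\hbar^a\Gamma$. The differential preserves the weight, and the cohomological degree of $\hbar^a\Gamma$ is
$$k-2dw.\tag{2}$$
Unless stated otherwise we grade $\mathsf D$ by $k$. It then has finite rank over $\mathbb K[[\hbar]]$ in each degree.

The subscript $1$ denotes the specialization $\hbar=1$. The weight $w$ part of $\mathsf D$ is isomorphic to the subcomplex of $\mathsf D_1$ spanned by the graphs of genus $\geq w$.

## 3. The derived action of the gravity properad is faithful

In this section $d$ is odd, and $g\ge 0$, $m\geq1$, $n\ge 0$ are fixed with $2g+m+n\geq3$.

### 3.1. Graph chains

Let $\mathsf G$ be spanned by the same graphs as $\mathsf{tw}\mathcal{RG}ra_d(g;m,n)$. Its differential is the sum of the contractions of all non-loop edges with at least one black end. For $I\subset[m]=\{1,\dots,m\}$ let $\mathsf G_I$ be the subcomplex in which univalent black vertices lie only on boundaries with labels in $I$.

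The complex $\mathsf G_\emptyset$ is dual to the subcomplex of $\mathsf{tw}\mathcal{RG}ra_d$ without univalent black vertices. This subcomplex contains $\mathcal Ch\mathcal Grav_d$. By §2.1, every non-zero class in $\mathcal Grav_d(g;m,n)$ therefore pairs non-trivially with a cycle of $\mathsf G_\emptyset$.

**3.1.1. Lemma.** *The complex $\mathsf G_I$ is acyclic for $I\neq\emptyset$.*

*Proof.* The *core* of a graph is obtained by repeatedly removing univalent black vertices. It has at least one edge, so each of its boundaries has a corner. Filter by the number of edges of the core.

Up to coinvariants of a finite group, the summand of the associated graded complex with a given core is a tensor product over the corners on the boundaries in $I$. Each factor is the complex of planar rooted trees, the one-vertex tree included, with the contraction differential. Adding a new edge below the root is a contracting homotopy of this complex. ∎

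Let $\mathrm{Tot}\,\mathsf G$ be the total complex of the cube of inclusions $I\mapsto\mathsf G_I$. By the lemma, the projection $\mathrm{Tot}\,\mathsf G\to\mathsf G_\emptyset$ is a surjective quasi-isomorphism.

Next we encode the labels of the boundaries by decorations. Let $Q$ be a dg algebra with a surjection $(\chi_1,\dots,\chi_m):Q\to\mathbb K^m$. Define $\mathsf G_I(Q)$ using the graphs of $\mathsf G$ with unlabelled boundaries and with an element of $Q$ in each corner. Contraction multiplies the decorations of the corners which merge. We require the decoration of each univalent black vertex to lie in the ideal
$$J_I=\bigcap_{i\notin I}\ker\chi_i.$$
Putting the $i$-th idempotent in every corner of the $i$-th boundary defines a chain map $\mathsf G_I\to\mathsf G_I(\mathbb K^m)$.

Take for $Q$ a free resolution $\mathbb K\langle f_1,f_2,\dots\rangle$ of $\mathbb K^m$ in which $d_Qf_a$ involves only earlier generators. For $m=1$ take $Q=\mathbb K$. The maps $J_I\to\mathbb K^I$ are surjective quasi-isomorphisms. Filtering by the number of edges, we see that the same holds for $\mathrm{Tot}\,\mathsf G(Q)\to\mathrm{Tot}\,\mathsf G(\mathbb K^m)$.

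Hence each cycle $z\in\mathsf G_\emptyset$ gives a cycle
$$\tilde z=(\tilde z_I)\in\mathrm{Tot}\,\mathsf G(Q)$$
such that $\tilde z_\emptyset$ and $z$ have the same image in $\mathsf G_\emptyset(\mathbb K^m)$. Fix such lifts for a finite set of cycles which detects all classes of $\mathcal Grav_d(g;m,n)$. For some $r$ and $N$ they involve only graphs with at most $r$ edges, and only the generators $f_1,\dots,f_N$.

### 3.2. The test manifold

Choose integers $\nu_1,\dots,\nu_N\geq2$ inductively so that $\nu_a-1$ has the parity of $f_a$ and
$$\nu_a-1\ \geq\ 3+\sum_j(\nu_{b_j}-1)\tag{3}$$
for each monomial $\prod_jf_{b_j}$ of $d_Qf_a$. Choose $\nu\geq2$ with $2\nu-\nu_a\geq2$ for all $a$. Let $M$ be the connected sum of $r$ copies of $S^\nu\times S^\nu$ and of the manifolds $S^{\nu_a}\times S^{2\nu-\nu_a}$.

This manifold is formal, and we take $A=H^\bullet(M)$. The letters of $\mathfrak g_M$ all have negative degree. They consist of

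- dual pairs $p_i,q_i$ for $i\leq r$;
- dual pairs $f_a,f_a^*$ for $a\leq N$, with $f_a$ of degree $1-\nu_a$;
- a letter $t$ dual to the top class, which pairs only with the absent letter $1^*$.

The differential sends $t$ to a sum of commutators and kills the other letters.

Let $W$ be the span of the letters other than $t$. Then $\mathfrak h=\overline{Cyc}(W)$ is a Lie subalgebra of $\mathfrak g_M$ with zero differential. The bracket with $x\in\mathfrak h$ is induced by a derivation $D_x$ of the tensor algebra, which sends a letter to the cyclic derivative of $x$ with respect to the dual letter. So $\mathfrak h$ acts on $S=\mathrm{Sym}(W)$. Setting $t=0$ and abelianizing gives a morphism of dg $\mathfrak h$-modules
$$\mathfrak g_M\longrightarrow S/\mathbb K.$$

Put $\xi=\sum_a\pm f_a^*\,d_Qf_a\in\mathfrak h$, with the signs for which $D_\xi f_a=d_Qf_a$. Since $d_Q^2=0$, we have $[\xi,\xi]=0$. By (3), all homogeneous components of $\xi$ have positive even degree in $\mathfrak h[d]$.

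### 3.3. Faithfulness

**3.3.1. Theorem.** *For the closed simply connected manifold $M$ above, the map*
$$\Omega:\mathcal Grav_d(g;m,n)\longrightarrow H^\bullet\big(\mathfrak g_M,\mathrm{Hom}(\mathfrak g_M^{\otimes n},\mathfrak g_M^{\otimes m})\big)$$
*is injective. For $m=1$ one can take the connected sum of $r$ copies of $S^\nu\times S^\nu$, with any $\nu\geq2$ and $r\geq6g+2n-2$.*

*Proof.* Let $\alpha$ be a homogeneous cocycle such that $\Omega(\alpha)$ is exact. We show that $\langle\alpha,z\rangle=0$ for each of the chosen cycles $z$.

*Step 1: restriction.* Restrict all arguments to $\mathfrak h$ and project the outputs to $S/\mathbb K$. All terms with $\gamma$ at some vertex vanish. Indeed, all three letters of $\gamma$ must be paired, and each monomial of $\gamma$ has more letters $1^*$ than letters $t$.

The resulting cocycle lifts to a cocycle
$$\Omega_0(\alpha)\in C^\bullet\big(\mathfrak h,\mathrm{Hom}(\mathfrak h^{\otimes n},S^{\otimes m})\big),$$
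defined by the same rule with empty output words retained.

The module $(S/\mathbb K)^{\otimes m}$ has the finite resolution $\mathbf S=(\mathbb K\to S)^{\otimes m}$. Its term $S_I\subset S^{\otimes m}$ consists of the tensors which are constant in the places $i\in I$. It follows that $\Omega_0(\alpha)$ is the coboundary of a homogeneous cochain $\beta$ with values in $\mathrm{Hom}(\mathfrak h^{\otimes n},\mathbf S)$.

Let $G$ be the finite group of isometries generated by the permutations of the pairs $(p_i,q_i)$ and the maps $(p_i,q_i)\mapsto(q_i,\pm p_i)$. By averaging we may assume that $\beta$ is $G$-invariant.

*Step 2: twisting.* Put
$$\beta^\xi=\sum_{j\geq 0}\frac1{j!}\,\beta(\xi^j,-).$$
On given arguments this sum is finite, because $\mathbf S$ is non-positively graded and the components of $\xi$ have positive degree. Thus $\beta^\xi$ is a primitive of $\Omega_0(\alpha)^\xi$ in the $\mathbb Z/2$-graded complex twisted by $\xi$.

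*Step 3: evaluation.* Given a graph with decorated corners, choose a different index $i$ for each edge and write $p_i$ and $q_i$ on its two halves. Reading half-edges and corners around each vertex gives an element of
$$\big(\mathrm{Sym}(\mathfrak h[d])\otimes\mathfrak h^{\otimes n}\big)_G,$$
with the black vertices in the first factor. This is Kontsevich's construction, and we denote it by $\kappa$. It is a chain map to the twisted Chevalley–Eilenberg chains: the bracket of two vertex words contracts the edges between them, and $[\xi,\ ]$ acts on the corners as $d_Q$.

Let $\epsilon_i:S\to\mathbb K$ be the algebra map with $f_a\mapsto\chi_i(f_a)$ which kills all other letters, and let $\epsilon=\epsilon_1\otimes\dots\otimes\epsilon_m$. We need two vanishing statements.

- One has $\epsilon_iD_\xi=0$, because $\chi_id_Q=0$ and every term of $D_\xi f_a^*$ contains a letter $f_b^*$.
- If $x$ is the word at a black vertex of a graph in $\mathsf G_I(Q)$ and $i\notin I$, then $\epsilon_iD_x=0$. Indeed, a cyclic derivative of $x$ either still contains a letter $p_j$ or $q_j$, or is the decoration of a univalent vertex and lies in $J_I$.

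The action on the places $i\in I$ of $S_I$ is trivial. Therefore $\theta\mapsto(\epsilon\circ\theta_I\circ\kappa)_I$ intertwines the differential of invariant twisted cochains with the dual differential of $\mathrm{Tot}\,\mathsf G(Q)$. Evaluating the coboundary of $\beta^\xi$ on the cycle $\tilde z$ gives
$$\epsilon\big(\Omega_0(\alpha)^\xi(\kappa\tilde z_\emptyset)\big)=0.\tag{4}$$

Terms of (4) with $\xi$ at some vertex vanish. Such a vertex would pair at least two letters $f_a$ and at most one letter $f_a^*$, and there is no other source of the latter.

In the remaining terms all letters $p_j,q_j$ must be paired, so the graph from $\alpha$ is identified with the graph from $\tilde z_\emptyset$. Its $i$-th boundary then contributes $\chi_i$ of the product of the decorations along it. Hence the left side of (4) equals $\pm\langle\alpha,z\rangle$, which proves injectivity.

For $m=1$ there are no letters $f_a$. The graphs of $\mathcal Ch\mathcal Grav_d(g;1,n)$ have at most $6g+2n-3$ edges, and the lift $\tilde z$ needs one edge more. ∎

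**3.3.2. Examples.** For $(m,n)=(1,0)$ the theorem embeds $H_c^\bullet(\mathcal M_{g,1})$ into the deformation cohomology $H^\bullet(\mathfrak g_M,\mathfrak g_M)$ of the string bracket. The classes of Ramanujan's cusp form in $H_c^{11}(\mathcal M_{1,11})$ are represented by graphs with one black vertex. They give non-zero cocycles of Chevalley–Eilenberg degree at most one on the connected sum of $24$ copies of $S^2\times S^2$.

## 4. From the string topology properad to ordinary ribbon graphs

Let $\mathsf B\subset\mathsf D$ be the subcomplex of graphs with at least one black vertex. The quotient $\mathsf R=\mathsf D/\mathsf B$ is the involutive ribbon graph complex of [MW]. Its graphs with all valencies $\geq3$ span a subcomplex $\mathsf R^{\geq3}$.

### 4.1. Hairy surfaces

Let $\mathsf T$ be the $\mathbb K$-span of the graphs in $\mathsf B$ whose white vertices are all univalent. We call the edges at these vertices *legs*.

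**4.1.1. Lemma.** *The space $\mathsf T$ has a basis $s_{g,\lambda}$, where $g\geq0$ is the genus and $\lambda=(\lambda_1>\dots>\lambda_m\geq1)$, $m\geq1$, lists the numbers of legs on the boundaries. The pairs $(0,(1))$ and $(0,(2))$ are excluded. The graph $s_{g,\lambda}$ has $6g-6+3m+2|\lambda|$ edges.*

*Proof.* These graphs are dual to triangulations of bordered surfaces with marked points on every boundary circle. Any two triangulations of such a surface are related by flips [Ha], so it remains to check signs.

Let $E$, $H$ and $V$ be the sets of edges, half-edges and vertices of a graph. Its cellular chain complex gives
$$\det E\otimes\det H\cong\det V\otimes\det H_1.$$
All valencies are odd, so the cyclic orders identify $\det H$ with $\det V$. The intersection form identifies $\det H_1$ with the determinant of the set of boundaries. An orientation is therefore the same as an ordering of the boundaries.

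A flip replaces the vertices $(a,b,f),(f',c,c')$ by $(b,c,f),(f',c',a)$. This is an odd permutation of half-edges. Hence the flip relation equates the two graphs when their boundaries are ordered in the same way. The only remaining relation is skew-symmetry in the boundaries. The edge count is Euler's formula. ∎

Let $s\in\mathsf T$ be a graph and $\sigma$ a permutation of its legs. Write $(s,\sigma)$ for the graph with the same black part whose white vertices are the cycles of $\sigma$. Its genus is at least $g(s)$. Put
$$\hat s=\sum_\sigma\hbar^{\,g(s,\sigma)-g(s)}\,(s,\sigma).$$
The same formula applied to a bare edge, with its two ends as legs, gives $2\mu$. For the tripod it gives a combination of the four trinary operations of [Me2, §4.4].

**4.1.2. Lemma.** *For $s,s'\in\mathsf T$ one has $D\hat s=0$ and $[\hat s,\hat s']=0$.*

*Proof.* By homogeneity we may put $\hbar=1$. The terms of $\hat s\circ\hat s'$ are connected graphs $(s\sqcup s',\tau)$, and each of them occurs exactly once. Indeed, erasing the legs of $s$ from $\tau$ recovers $\sigma'$. The positions of these legs, on the boundaries of $(s',\sigma')$ or in cycles of their own, recover $\sigma$ and the substitution.

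So $\hat s\circ\hat s'$ is graded symmetric, and $[\hat s,\hat s']=0$. The same argument gives $[\mu,\hat s]=0$.

Next, $\delta_\bullet\hat s=\sum_{a\neq b}\widehat{s_{ab}}$, where $s_{ab}$ joins the ordered pair of legs $a,b$ at a new black vertex with one new leg. Fix $b$, attach its free end to each black corner of $s$ in turn, and add the resulting flip relations. There are three kinds of terms.

- Those in which $b$ lands on an edge between black vertices cancel in pairs, one from each end of that edge.
- Those in which $b$ lands on itself have a black boundary.
- The remaining terms add up to $-\sum_{a\neq b}(s_{ab}+s_{ba})$.

Summing over $b$ gives $\delta_\bullet\hat s=0$. ∎

### 4.2. Recolouring

For $\Gamma\in\mathsf R^{\geq3}$ let $\Phi(\Gamma)\in\mathsf D$ be the sum over all ways to colour some of the trivalent vertices black.

**4.2.1. Lemma.** *The map $\Phi:\mathsf R^{\geq3}\to\mathsf D$ is a chain map which lifts the inclusion into $\mathsf R$.*

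*Proof.* The vertices changed by $\nabla$ and $\nabla'$ acquire valency at least four, so these operators commute with $\Phi$. It remains to compare $(\delta_\circ+\delta_\bullet)\Phi(\Gamma)$ with $\Phi(\delta_\circ\Gamma)$.

In the first expression, each coloured graph with a new bivalent white vertex arises once from each end of the subdivided edge, with opposite signs. The other terms split a vertex into two vertices of valency $\geq3$ which are not both black. The second expression has the same terms, together with those in which both new vertices are black. The latter cancel by the flip relation. ∎

### 4.3. Polygons

Filter all complexes by the loop order. The associated graded differential $D_0$ equals $-\delta_\bullet-\delta_\circ$, except that $D_0o=\frac12e$. It does not involve $\hbar$, so in this subsection we work over $\mathbb K$.

Let $L_k$ be the polygon with $k$ white vertices. Its symmetries show that it is non-zero exactly when $k\equiv1\bmod4$.

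**4.3.1. Lemma.** *For the differential $D_0$, the inclusions $\mathsf T\to\mathsf B$ and $\mathsf R^{\geq3}\oplus\langle L_1,L_5,L_9,\dots\rangle\to\mathsf R$ are quasi-isomorphisms.*

*Proof.* This is the usual argument with bivalent vertices. Filter by the number of black vertices, and then by the number of non-bivalent white vertices. The remaining differential lengthens maximal strings of bivalent white vertices. It commutes with the relations of $\mathcal{ST}_d$, which concern only the black part.

Call a white vertex *large* if its valency is at least three. A string with $j$ interior vertices and $b$ large ends is sent to an alternating sum of $j+b$ copies of the next longer string. This gives the following table.

| Ends of the string | Range | Cohomology |
|---|---|---|
| black, black | $j\geq1$ | $0$ |
| black, large | $j\geq0$ | $0$ |
| univalent, large | $j\geq0$ | $0$ |
| black, univalent | $j\geq0$ | $\mathbb K$ at $j=0$ |
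| large, large | $j\geq0$ | $\mathbb K$ at $j=0$ |
| univalent, univalent | $j\geq0$ | $\mathbb K$ at $j=0$ |

Since graphs are connected, only $\mathsf T$ survives in $\mathsf B$. In $\mathsf R$ there remain $\mathsf R^{\geq3}$, the polygons, and the acyclic pair $o,e$. ∎

The next lemma is a ribbon version of the relation between loops and hairy wheels in [TW].

**4.3.2. Lemma.** *Let $n\geq3$ be odd. The connecting homomorphism $H(\mathsf R,D_0)\to\mathsf T$ sends $L_{2n-1}$ to an element in which $s_{0,(n-1,1)}$ has a non-zero coefficient.*

*Proof.* We write one-loop graphs as cyclic words $\mathrm{tr}(\cdots)$ in three beads. The odd bead $u$ is a bivalent white vertex. The even beads $h_+$ and $h_-$ are black vertices with a leg pointing inwards or outwards. Put $h=h_++h_-$. Then $-D_0$ is induced by the derivation $\partial$ with $\partial u=u^2+h$ and $\partial h=0$.

Set $\partial_\tau=\partial-\tau[u,\ ]$ and $F_\tau=(1-\tau)h+(\tau^2-\tau)u^2$. Direct calculation gives $\partial_\tau F_\tau=0$ and $dF_\tau/d\tau=-\partial_\tau u$. Since $F_0=h$ and $F_1=0$, we get the Chern–Simons formula
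$$\mathrm{tr}\,h^n=\partial\Big(n\int_0^1\mathrm{tr}(uF_\tau^{n-1})\,d\tau\Big).$$
The coefficient of $L_{2n-1}=\mathrm{tr}\,u^{2n-1}$ in this primitive is $n\int_0^1(\tau^2-\tau)^{n-1}d\tau\neq0$. So $L_{2n-1}$ is sent to a non-zero multiple of $\mathrm{tr}\,h^n$.

Reading a wheel backwards exchanges $h_+$ and $h_-$ and permutes its $2n$ edges with sign $(-1)^{n-1}=1$. The coefficient of $s_{0,(n-1,1)}$ in $\mathrm{tr}\,h^n$ is therefore $\pm2n$. ∎

### 4.4. A decomposition of the deformation complex

Let $\mathsf T'\subset\mathsf T$ be spanned by the basis elements other than $s_{0,(2i,1)}$, $i\geq1$. The cobracket $l=L_1$ is a cocycle of $\mathsf D$, by the relations of $\mathcal Lieb^\diamond_d$.

**4.4.1. Proposition.** *The maps $\Phi$, $s\mapsto\hat s$ and $l\mapsto l$ define a weight-preserving quasi-isomorphism*
$$\mathsf R^{\geq3}\ \oplus\ (\mathsf T'\oplus\mathbb Kl)[[\hbar]]\longrightarrow\mathsf D,$$
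*where the second summand has zero differential.*

*Proof.* This is a chain map by Lemmas 4.1.2 and 4.2.1. The filtration by loop order is finite in each degree, and $\hat s$ equals $s$ up to terms of higher loop order. So it suffices to check the claim for $D_0$.

Consider the long exact sequence of $\mathsf B\to\mathsf D\to\mathsf R$, whose outer terms are given by Lemma 4.3.1. The connecting homomorphism vanishes on $H(\mathsf R^{\geq3})$ and on $L_1$. By Lemma 4.3.2 it maps the span of the other polygons isomorphically onto a complement of $\mathsf T'$ in $\mathsf T$. ∎

## 5. Deletion, contraction and Deligne's categories

### 5.1. The algebra of all ribbon graphs

Let $\mathcal R$ be spanned by the oriented uncoloured ribbon graphs without isolated vertices, not necessarily connected. Such a graph is a permutation $\sigma$ of a set of half-edges grouped in pairs. Under disjoint union, $\mathcal R$ is the free graded commutative algebra on the connected graphs.

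For an edge $a$, define $\Gamma\setminus a$ by erasing its two half-edges from the cycles of $\sigma$. Define $\Gamma/a$ by first multiplying $\sigma$ by the transposition of these half-edges and then erasing them. Empty cycles are dropped. The formula
$$\partial\Gamma=\sum_{i=1}^k(-1)^{i-1}\big(\Gamma/a_i-\Gamma\setminus a_i\big)$$
makes $\mathcal R$ into a chain algebra.

Let $\mathrm{Ind}\,\mathcal R$ be its complex of indecomposables. If $a$ is a leaf or an empty loop, then $\Gamma/a=\Gamma\setminus a$. The other deletions with connected result are transposed to $\nabla$, and the other such contractions are transposed to $\delta_\circ+\nabla'$. Comparing with (1), we see that **the part of $\mathsf R_1$ in degrees $k\geq1$ is dual to $\mathrm{Ind}\,\mathcal R$**, up to the sign of the differential.

### 5.2. Koszul complexes

Deligne's category $\mathcal D_t=\mathrm{Rep}(GL_t)$ [De, §10] is the Karoubian $\mathbb K$-linear symmetric monoidal category freely generated by a dualizable object $V$ of dimension $t$. Put $\mathrm{Inv}X=\mathrm{Hom}(\mathbf 1,X)$ and $\mathfrak{gl}=V\otimes V^*$. For a tensor product $X$ of copies of $V$ and $V^*$, the space $\mathrm{Inv}X$ has a basis of bijections between the factors $V$ and the factors $V^*$. A closed circle evaluates to $t$.

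For a morphism $\phi:\mathfrak q\to\mathbf 1$ let $K(\mathfrak q,\phi)=\Lambda^\bullet\mathfrak q$ be its Koszul complex. We say that it *kills* an object $U$ if $\phi\otimes1:\mathfrak q\otimes U\to U$ has a section.

**5.2.1. Lemma.** *Let $K=K(\mathfrak q,\phi)$.*

1. *The objects killed by $K$ are closed under finite sums, summands, duals and tensor products with arbitrary objects.*
2. *If $K$ kills $U$, then $K\otimes U$ is contractible.*
3. *If $K$ kills $\mathfrak q'$, then $\mathrm{Inv}K\to\mathrm{Inv}(K\otimes K(\mathfrak q',\phi'))$ is a quasi-isomorphism for every $\phi'$.*

*Proof.* The first claim is immediate, since $U^*$ is a summand of $U^*\otimes U\otimes U^*$. For the second, exterior multiplication by the section is a contracting homotopy. For the third, filter by the exterior degree $j$ in $\mathfrak q'$ and note that $K$ kills $\Lambda^j\mathfrak q'$ for $j\geq1$. ∎

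Now work in $\mathcal D_1$ and define
$$\phi:\mathrm{Sym}^2\mathfrak{gl}\to\mathbf 1,\qquad\phi(a,b)=\mathrm{tr}(ab)-\mathrm{tr}(a)\,\mathrm{tr}(b).$$
The space $\mathrm{Inv}\,\Lambda^k\mathrm{Sym}^2\mathfrak{gl}$ is the space of oriented ribbon graphs with $k$ edges. The first term of $\phi$ contracts an edge and the second deletes it. An isolated vertex evaluates to $t=1$. Therefore
$$\mathcal R=\mathrm{Inv}\,K(\mathrm{Sym}^2\mathfrak{gl},\phi).$$

There is a splitting $\mathfrak{gl}=\mathbf 1\oplus\mathfrak{sl}$, and $\phi$ is the non-degenerate trace form of $\mathfrak{sl}$ extended by zero. Put $\mathfrak q=\mathfrak{sl}\oplus\mathrm{Sym}^2\mathfrak{sl}$ and $K=K(\mathfrak q,\phi)$. Then
$$\mathcal R=\Lambda(e)\otimes\mathrm{Inv}K.$$
The complex $K$ kills $\mathfrak{sl}$. If we write the Casimir element of $\mathfrak{sl}$ as $\sum b_i\otimes b^i$, a section is $x\mapsto\sum(x\cdot b_i)\otimes b^i$.

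The form of the next statement was suggested by Steinebrunner's work on the one-dimensional bordism category [St2]. The proof does not use it.

**5.2.2. Theorem.** *The homology of $\mathcal R$ is the exterior algebra on $e$ and on one generator $y_k$ in each odd degree $k\geq1$.*

*Proof.* Let $V_0$ be the generator of $\mathcal D_0$, and let $\mathrm{Res}:\mathcal D_1\to\mathcal D_0$ be the tensor functor with $V\mapsto\mathbf 1\oplus V_0$. We first show that
$$\mathrm{Inv}K\longrightarrow\mathrm{Inv}\,\mathrm{Res}K\tag{5}$$
is a quasi-isomorphism.

Let $O_j=\mathrm{Sym}^jV\otimes\mathrm{Sym}^jV^*$. The coevaluation gives a map $\mathbf 1\to O_j$, and the projections of $\mathrm{Res}V$ and $\mathrm{Res}V^*$ onto $\mathbf 1$ give a map $\mathrm{Res}\,O_j\to\mathbf 1$. They factor (5) as
$$\mathrm{Inv}K\longrightarrow\mathrm{Inv}(K\otimes O_j)\longrightarrow\mathrm{Inv}\,\mathrm{Res}K.$$

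*The first arrow is a quasi-isomorphism.* The complement of $\mathbf 1$ in $\mathfrak{gl}^{\otimes j}$ is killed by $K$. So $\mathrm{Inv}(K\otimes\mathfrak{gl}^{\otimes j})$ has the same homology as $\mathrm{Inv}K$. The symmetrizer with image $O_j$ acts on this homology by its matrix coefficient on $\mathbf 1$, which is
$$\frac1{j!}\sum_{\sigma\in\mathbb S_j}t^{\#\text{cycles}(\sigma)}=1.$$

*The second arrow is an isomorphism in degrees $\leq j/2$.* By naturality it suffices to replace $K$ by $\mathfrak{gl}^{\otimes n}$ with $n\leq j$. Both sides then have bases indexed by the partial bijections between the $n$ factors $V$ and the $n$ factors $V^*$. On the left the unmatched factors are joined to $O_j$, and on the right they lie in the summand $\mathbf 1$. The arrow sends a partial bijection to the sum of all its restrictions, so its matrix is unitriangular.

Letting $j$ grow proves that (5) is a quasi-isomorphism.

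Next consider $K_0=K(V_0\otimes V_0^*,\mathrm{tr})$. It kills $V_0$, by the zigzag identity. Since
$$\mathrm{Res}\,\mathfrak{sl}\cong V_0\oplus V_0^*\oplus(V_0\otimes V_0^*),\tag{6}$$
the complex $K_0$ kills $\mathrm{Res}\,\mathfrak q$, and $\mathrm{Res}K$ kills $V_0\otimes V_0^*$. Lemma 5.2.1 gives quasi-isomorphisms of algebras
$$\mathrm{Inv}\,\mathrm{Res}K\longrightarrow\mathrm{Inv}(\mathrm{Res}K\otimes K_0)\longleftarrow\mathrm{Inv}K_0.$$

Let $X$ be the tautological odd matrix in $\mathrm{Inv}(K_0\otimes\mathrm{End}V_0)$, so that $\partial X=\mathrm{id}$. Decomposing permutations into cycles shows that $\mathrm{Inv}K_0$ is the exterior algebra on the traces $y_k=\mathrm{tr}X^k$ with $k$ odd. Its differential vanishes, because $\mathrm{tr}X^{k-1}=0$ for odd $k>1$ and $\mathrm{tr}X^0=\dim V_0=0$. ∎

### 5.3. The generic cohomology

Choosing representative cycles gives a quasi-isomorphism $\Lambda(e,y_1,y_3,\dots)\to\mathcal R$. Both chain algebras are free on generators of positive degree, hence cofibrant, so this map is a quasi-isomorphism on indecomposables. Dualizing, and using $Do\neq0$, we obtain
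$$H^k(\mathsf R_1)=\begin{cases}\mathbb K&k\text{ odd},\\0&k\text{ even}.\end{cases}\tag{7}$$

**5.3.1. Proposition.** *The group $H^k(\mathsf R_1^{\geq3})$ is one-dimensional for $k\equiv3\bmod4$, and zero otherwise.*

*Proof.* By Lemma 4.3.1, the quotient $\mathsf R_1/\mathsf R_1^{\geq3}$ has one class in each degree $k\equiv1\bmod4$ and no other cohomology. In view of (7) and the long exact sequence, it suffices to show that $H^k(\mathsf R_1^{\geq3})\to H^k(\mathsf R_1)$ vanishes for these $k$. This is clear for $k=1$, so let $k\geq5$.

The section in §5.2 is an odd matrix $Y\in\mathrm{Inv}(K\otimes\mathrm{End}\,\mathfrak{sl})$ with $\partial Y=\mathrm{id}$. The cycle $\mathrm{tr}Y^k$ is a combination of the polygon and of unions of paths, so it pairs to zero with $\mathsf R_1^{\geq3}$. It remains to show that it represents $2y_k$.

In terms of (6), put $Y'=X\oplus X^T\oplus(X\otimes1)$. Then $Y-Y'$ is a cycle in
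$$\mathrm{Inv}(\mathrm{Res}K\otimes K_0\otimes\mathrm{End}\,\mathrm{Res}\,\mathfrak{sl}).$$
This complex is acyclic, so $Y-Y'=\partial Z$ for some $Z$. For $Y_\tau=Y'+\tau\,\partial Z$ we have $\partial(Y_\tau^2)=0$, and hence
$$\frac d{d\tau}\mathrm{tr}Y_\tau^k=k\,\partial\,\mathrm{tr}(ZY_\tau^{k-1}).$$
Thus $\mathrm{tr}Y^k$ is homologous to
$$\mathrm{tr}Y'^k=\big(1+(-1)^{k(k-1)/2}+\dim V_0\big)\,y_k=2y_k.\qquad∎$$

### 5.4. The cohomology of the deformation complex

Let $c_j$ be the dimension of the space of cusp forms of weight $j$ for $SL_2(\mathbb Z)$.

**5.4.1. Theorem.** *For every $d\in\mathbb Z$ the following holds.*

*(i) The $\mathbb K((\hbar))$-vector spaces $H^k(\mathsf D)[\hbar^{-1}]$ have bases consisting of*

- *the cobracket $l$, for $k=1$;*
- *one class $x_k$ for each $k\equiv3\bmod4$;*
- *the pairwise commuting cocycles $\hat s_{g,\lambda}$ with $k=6g-6+3m+2|\lambda|$, where $g\geq0$ and $\lambda$ is a partition into $m\geq1$ distinct parts. For $g=0$ the partitions $(1)$, $(2)$ and $(2i,1)$, $i\ge1$, are omitted.*

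*(ii) The number $t_k$ of cyclic torsion summands of $H^k(\mathsf D)$ is determined by $t_0=0$ and*
$$t_k+t_{k+1}=\sum_{g\geq2}\dim H_c^{k-1}(\mathcal M_g)+\begin{cases}2c_{k/2+1}+1&k=6,10,14,\dots\\-1&k=7,11,15,\dots\\0&\text{otherwise.}\end{cases}$$

*Proof.* The differential is homogeneous in the weight, so the rank of $H^k(\mathsf D)$ equals $\dim H^k(\mathsf D_1)$. Claim (i) now follows from §4.1 and Propositions 4.4.1 and 5.3.1.

By Proposition 4.4.1, all torsion lies in $H(\mathsf R^{\geq3})$. The universal coefficient theorem gives
$$t_k+t_{k+1}=\dim H^k(\mathsf R^{\geq3}/\hbar)-\dim H^k(\mathsf R_1^{\geq3}).\tag{8}$$
The complex $\mathsf R^{\geq3}/\hbar$ splits according to the genus. In positive genus it is quasi-isomorphic, by Lemma 4.3.1, to $\mathsf R/\hbar$. This is the ribbon graph complex of [MW] with the differential $\delta+\Delta_1$. Kalugin's theorem [Ka], conjectured by A. Căldăraru, states that for $g\geq2$ its cohomology with $k$ edges is $H_c^{k-1}(\mathcal M_g)$.

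For $g\leq1$, filter by the number $m$ of boundaries. By §2.1 with $n=0$, the first page consists of the alternating parts of the groups $H_c^{k-m}(\mathcal M_{g,m})$. Loci where two points coincide are fixed by a transposition, so they do not contribute to alternating parts.

For $g=0$ the first page vanishes. Indeed, $H_c^\bullet(\mathbb C^{m-1})$ has no $\mathbb S_{m-1}$-alternating part for $m\geq3$, and the configuration space of $m-1$ points in $\mathbb C$ has the equivariant cohomology of $\mathcal M_{0,m}\times\mathrm{Aff}(\mathbb C)$.

For $g=1$, the alternating part of the cohomology of the fibre of $\mathcal M_{1,m}\to\mathcal M_{1,1}$ is $\mathrm{Sym}^{m-1}H^1$, in degree $m-1$ [CF]. By the Eichler–Shimura isomorphism, the first page has one class at $k=3$, and $2c_{m+1}+1$ classes at $k=2m$ for each odd $m\geq3$. No two of these degrees are adjacent, so the spectral sequence degenerates. Substituting into (8) gives (ii). ∎

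The first torsion appears at $k=7$. The groups $H_c^6(\mathcal M_2)$ and $H_c^6(\mathcal M_3)$ are one-dimensional [Lo], and the formula gives $t_7=1$ and $t_8=0$.

Finally we return to the cohomological grading (2).

**5.4.2. Corollary.** *Let $d=3-\dim M\leq0$ and $j\leq2\dim M-4$. The cohomology of $\mathsf{Def}(\mathcal Lieb_d^\diamond\to\mathcal{ST}_d)$ in cohomological degree $j$ is*
$$\prod_{a\geq0}H^{\,j+2a(\dim M-3)}(\mathsf D_1),$$
*and each factor has the basis given in Theorem 5.4.1(i).*

*Proof.* The part of weight $w=-a\leq0$ is the whole complex $\mathsf D_1$, and it gives the stated factor. If $w\geq1$, then $k=j+2dw\leq2$. The only graph of positive genus with at most two edges consists of two interlaced loops, and it vanishes by symmetry. ∎

In dimension three, the only universal infinitesimal deformations of the string Lie bialgebra therefore rescale the cobracket by a power series in $\hbar$. In every higher dimension there are infinitely many others. Those given by the cocycles $\hat s_{g,\lambda}$ need no higher corrections: by Lemma 4.1.2, adding any degree one combination of them to $\mu$ gives a solution of the Maurer–Cartan equation.

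## References

- [Bi] A. Bianchi, *String topology and graph cobordisms*, arXiv:2511.14978.
- [CEG] X. Chen, F. Eshmatov and W. L. Gan, *Quantization of the Lie bialgebra of string topology*, Comm. Math. Phys. 301 (2011).
- [CF] C. Consani and C. Faber, *On the cusp form motives in genus 1 and level 1*, Adv. Stud. Pure Math. 45 (2006).
- [CS] M. Chas and D. Sullivan, *Closed string operators in topology leading to Lie bialgebras and higher string algebra*, arXiv:math/0212358.
- [CV] J. Conant and K. Vogtmann, *On a theorem of Kontsevich*, Algebr. Geom. Topol. 3 (2003).
- [De] P. Deligne, *La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel*, in Algebraic Groups and Homogeneous Spaces, Tata Institute, 2007.
- [DW] V. Dolgushev and T. Willwacher, *Operadic twisting, with an application to Deligne's conjecture*, J. Pure Appl. Algebra 219 (2015).
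- [Go] V. Godin, *Higher string topology operations*, arXiv:0711.4859.
- [Ha] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
- [Ka] A. Kalugin, *On the Căldăraru and Willwacher conjectures*, arXiv:2205.00854.
- [Ko] M. Kontsevich, *Formal (non)commutative symplectic geometry*, in The Gelfand Mathematical Seminars 1990–1992, Birkhäuser, 1993.
- [KWŽ] A. Khoroshkin, T. Willwacher and M. Živković, *Differentials on graph complexes*, Adv. Math. 307 (2017).
- [Lo] E. Looijenga, *Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$*, Contemp. Math. 150 (1993).
- [Me1] S. Merkulov, *Gravity properad and moduli spaces $\mathcal M_{g,n}$*, arXiv:2108.10644.
- [Me2] S. Merkulov, *From gravity to string topology*, arXiv:2201.01122.
- [MW] S. Merkulov and T. Willwacher, *Props of ribbon graphs, involutive Lie bialgebras and moduli spaces of curves*, arXiv:1511.07808.
- [NW] F. Naef and T. Willwacher, *String topology and configuration spaces of two points*, arXiv:1911.06202.
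- [St1] J. Steinebrunner, *2-dimensional TFTs via modular $\infty$-operads*, arXiv:2506.22104.
- [St2] J. Steinebrunner, *The classifying space of the one-dimensional bordism category and a cobordism model for TC of spaces*, J. Topol. 14 (2021).
- [Ta] H. Tamanoi, *Stable string operations are trivial*, arXiv:0809.4561.
- [TW] V. Turchin and T. Willwacher, *Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma*, Amer. J. Math. 140 (2018).
- [Wa] N. Wahl, *Universal operations in Hochschild homology*, arXiv:1212.6498.
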